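# Gauge Equivalence, Global Solvability and Collapse for Heisenberg Models and Nonlinear Schrödinger Equations on Lie Superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gauge equivalence between the ospu(1,1/1) Heisenberg model and the super-NLSE is extended to every elliptic orbit of every finite-dimensional real Lie superalgebra, and to all fields of finite energy on the line. The globally solvable models of this class are determined completely. All solutions are global if and only if the spin orbit lies in a half-space in each simple factor of the bosonic subalgebra. In every other case we construct smooth, arbitrarily small data that collapse in finite time. The criterion applies to ordinary Lie algebras as well.

## 1. Introduction

The energy of a spin model with a noncompact or graded symmetry group is in general indefinite or Grassmann-valued, and so gives no control of the field. The algebraic theory of such models is nevertheless well developed. The Heisenberg model (HM) on the sphere is gauge equivalent to the nonlinear Schrödinger equation (NLSE) [2]. Makhankov, Myrzakulov and Pashaev [1] found the analogous equivalence for ospu(1,1/1), and generated solutions by supersymmetry rotations. Other graded models and their higher flows appear in [3, 4]. For Lie algebras, the NLSE was generalised by Fordy and Kulish [5]. Associated spin models are known for compact adjoint orbits [6], for pseudo-unitary algebras [7] and for matrices with a cubic constraint [8].

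Less is known about the Cauchy problem. Global existence holds in classical definite cases, such as the scalar NLSE in $L^2$ [9]. Bäcklund transformations preserve regularity under the unitary reality condition, but may produce singularities under other conditions [10]. For the nonlocal NLSE, small data can collapse [11]. We know of no result that decides, for a general real form and orbit, whether regular data stay regular.

In this Letter we answer this question for all real Lie superalgebras and all elliptic orbits. We first put the equivalence of [1] in general form, adapting the constructions of [2, 5, 6], and extend it to finite energy. We then prove that *all solutions are global exactly when the orbit lies in a half-space in every simple factor*. The precise theorem is in Section 6. In particular, the model of [1] is globally solvable for arbitrary finite-energy boson and fermion data, whereas the same equation collapses on a suitable orbit of su(2,1).

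## 2. NLSE on an Arbitrary Lie Superalgebra

Let $\mathfrak s$ be a finite-dimensional real Lie superalgebra and $\Lambda$ a finitely generated Grassmann algebra. The fields take values in the real Lie algebra $\mathfrak g=(\Lambda\otimes\mathfrak s)_{\bar0}$. The terms containing Grassmann generators form a nilpotent ideal, so
$$\mathfrak g/\operatorname{rad}\mathfrak g=\mathfrak s_{\bar0}/\operatorname{rad}\mathfrak s_{\bar0}=\mathfrak l_1\oplus\dots\oplus\mathfrak l_r .$$
We call the simple algebras $\mathfrak l_j$ the *simple factors*. Below, $\mathfrak g$ may be any finite-dimensional real Lie algebra. By the theorems of Ado and Gotô [12], it is the Lie algebra of a closed connected matrix group $G$.

Fix an *elliptic* element $J\in\mathfrak g$. This means that $A=\operatorname{ad}J$ is diagonalisable over $\mathbb C$ with imaginary eigenvalues. (Any other eigenvalue would put a heat operator into the equation below.) Then
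$$\mathfrak g=\mathfrak h\oplus\mathfrak m,\qquad \mathfrak h=\ker A,\qquad\mathfrak m=\operatorname{im}A,\qquad[\mathfrak h,\mathfrak m]\subset\mathfrak m .$$
Subscripts $\mathfrak h,\mathfrak m$ denote the projections. The inverse of $A$ on $\mathfrak m$, extended by zero, is $A^{-1}=P(A)$ for a real polynomial $P$. We fix a Euclidean norm on $\mathfrak g$ for which $A$ is skew.

Since $A$ is a derivation, $[Au,v]_{\mathfrak h}=-[u,Av]_{\mathfrak h}$. Hence the form
$$\mu(u,v)=\tfrac12[u,A^{-1}v]_{\mathfrak h}\tag{1}$$
is symmetric on $\mathfrak m$. For an $\mathfrak m$-valued field $q$ we write $p=A^{-1}q$ and $\mu=\mu(q,q)$.

Consider the linear problem
$$\Phi_x=U\Phi,\quad\Phi_t=V\Phi,\qquad U=\lambda J+q,\quad V=\lambda U+w.\tag{2}$$
Its compatibility conditions are
$$Aw=q_x,\qquad q_t=w_x-[q,w].\tag{3}$$
The first gives $w_{\mathfrak m}=p_x$, and the $\mathfrak h$-part of the second gives $(w_{\mathfrak h}-\mu)_x=0$. Thus $w=p_x+\mu+c(t)$ with $c(t)\in\mathfrak h$. A $t$-dependent conjugation fixing $J$ removes $c$, and we obtain the NLSE
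$$q_t=A^{-1}q_{xx}-[q,p_x]_{\mathfrak m}-[q,\mu].\tag{4}$$

Equation (4) implies the continuity equation
$$\mu_t=\partial_x\Big([p_x,p]-\tfrac13[[q,p],p]\Big)_{\mathfrak h}.\tag{5}$$
Indeed, $\mu_t=[q_t,p]_{\mathfrak h}$, and the last term of (4) contributes $2\mu([\mu,q],q)=[\mu,\mu]=0$. To treat the quadratic term, let $T_1,\dots,T_4$ be the $\mathfrak h$-parts of
$$[[q_x,p],p],\qquad[[q,p_x],p],\qquad[[q,p],p_x],\qquad[[p_x,p],q].$$
The identity $(A[[p_x,p],p])_{\mathfrak h}=0$ gives $T_1=T_2-T_4$, and the Jacobi identity gives $T_3=T_2+T_4$. Hence $\partial_x[[q,p],p]_{\mathfrak h}=T_1+T_2+T_3=3T_2$, which proves (5).

For ospu(1,1/1) one takes
$$J=-i\operatorname{diag}(1,-1,0),\qquad q=-i\begin{pmatrix}0&-\bar\varphi&-k\bar\psi\\ \varphi&0&\psi\\ \psi&k\bar\psi&0\end{pmatrix},\qquad k=\pm1,$$
with $\varphi$ even and $\psi$ odd. Then $\mu=\frac n2J$, where $n=|\varphi|^2+2k\bar\psi\psi$. With $t=-2t'$, Equation (4) becomes
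$$\begin{aligned}&i\varphi_{t'}+\varphi_{xx}-2n\varphi+4i\psi\psi_x=0,\\ &i\psi_{t'}+2\psi_{xx}-n\psi+ik(2\varphi\bar\psi_x+\varphi_x\bar\psi)=0.\end{aligned}\tag{6}$$
Since $n\psi=|\varphi|^2\psi$, this is the super-NLSE of [1] with $\rho=0$. The parameter $\rho$ of [1] corresponds to $c=-\rho J/2$.

## 3. Continual Heisenberg Model on an Elliptic Orbit

Let $q$ be a smooth solution of (4) on a strip $\mathbb R\times I$. Let the *frame* $g\in G$ solve (2) at $\lambda=0$, so that $g_x=qg$ and $g_t=wg$. Put
$$S=g^{-1}Jg,\qquad Q=g^{-1}qg.$$
The spin $S$ lies on the adjoint orbit $\mathcal O$ of $J$. We have $S_x=[S,Q]$, whence $Q=P(\operatorname{ad}S)S_x$. Also $S_t=g^{-1}[J,w]g=g^{-1}q_xg=Q_x$. Thus $S$ obeys the local Landau–Lifshitz equation
$$S_t=\big(P(\operatorname{ad}S)S_x\big)_x .\tag{7}$$
The substitution $\Phi=g\Phi'$ gives its linear problem,
$$U'=\lambda S,\qquad V'=\lambda^2S+\lambda Q.\tag{8}$$

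In the example above, $S=-i\Sigma$ with $\Sigma^3=\Sigma$. For distinct $d,d'\in\{0,\pm1\}$ one has $(d-d')^{-1}=d-d'+\frac32d^2d'$. Therefore (7) reduces to the equation of [1],
$$i\Sigma_{t'}=2[\Sigma,\Sigma_{xx}]+3(\Sigma^2\Sigma_x\Sigma)_x.\tag{9}$$

Conversely, let $S$ be a smooth $\mathcal O$-valued solution of (7), and put $Q=P(\operatorname{ad}S)S_x$. Choose a smooth $g(0,t)$ with $g^{-1}Jg=S$ at $x=0$, and solve $g_x=gQ$. Since $S_x$ is tangent to $\mathcal O$, we have $[S,Q]=S_x$, and so $(gSg^{-1})_x=0$. Therefore $S=g^{-1}Jg$ everywhere, and $q=g_xg^{-1}$ lies in $\mathfrak m$.

With $w=g_tg^{-1}$, the second equation in (3) is an identity and the first is (7). Hence $w=p_x+\mu+c(t)$. Replacing $g$ by $h(t)g$, where $h_t=-hc$, makes $c=0$. This fixes $g$ up to a constant left factor commuting with $J$. We have proved the following.

**Proposition 1.** *Smooth solutions of (7), modulo constant conjugation by $G$, correspond bijectively to smooth solutions of (4), modulo constant conjugation by the stabiliser of $J$.*

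The equation $g_x=gQ$ also gives a frame for any curve $S\in H^1_{\rm loc}(\mathbb R;\mathcal O)$. We say that $S$ has *finite energy* if $q\in L^2(\mathbb R)$. This does not depend on the frame. In the example, $\operatorname{str}Q^2=2n$, and $n$ is the density identified with the energy density in [1]. A solution is called *regular* if $q\in C(I;H^\infty)$, where $H^\infty=\bigcap_sH^s(\mathbb R)$.

## 4. The Cauchy Problem and the Role of the Fermions

The quadratic term in (4) contains a derivative, but it vanishes on the resonant set. This null structure was studied for three-wave Schrödinger systems in [13, 14], and [14] proves local solvability in $L^2(\mathbb R)$ for such a system. We give a direct argument for (4) by Bourgain's method.

Write $\mathfrak m_{\mathbb C}=\bigoplus_{a\ne0}\mathfrak m_a$, where $A=ia$ on $\mathfrak m_a$. Let $X^{s,b}$ be the space with norm
$$\|u\|_{s,b}^2=\sum_a\int\langle\xi\rangle^{2s}\langle\tau-\xi^2/a\rangle^{2b}|\hat u_a(\xi,\tau)|^2\,d\xi\,d\tau,\qquad\langle\xi\rangle=(1+\xi^2)^{1/2}.$$
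The quadratic term is $B(q,q)$, where
$$B(u,v)=\tfrac12\big([u,A^{-1}v_x]+[v,A^{-1}u_x]\big)_{\mathfrak m}.$$
On $\mathfrak m_{a_1}\times\mathfrak m_{a_2}$ it vanishes if $a_1+a_2=0$. Otherwise its symbol is $-\frac12\eta$ times the bracket, where $\eta=\xi_1/a_1-\xi_2/a_2$.

Define $a_0,\xi_0,\tau_0$ by $\sum a_j=\sum\xi_j=\sum\tau_j=0$, and put $\sigma_j=\tau_j-\xi_j^2/a_j$. Then
$$\sigma_0+\sigma_1+\sigma_2=\kappa\eta^2,\qquad\kappa=a_1a_2/a_0\ne0.\tag{10}$$
We claim that
$$\|B(u,v)\|_{0,-5/12}\le C\|u\|_{0,5/12}\|v\|_{0,5/12}.\tag{11}$$

By duality, we must bound $\int|\eta|\prod_j\langle\sigma_j\rangle^{-5/12}f_j(\xi_j,\tau_j)$ by $C\prod_j\|f_j\|_{L^2}$. Consider the region where $\sigma=\sigma_j$ has the largest modulus of the three. There $\eta^2\le C|\sigma|$ by (10). For fixed $(\xi_j,\tau_j)$, use $\eta$ and one of the other modulations, $\sigma'$, as integration variables. The Jacobian is a nonzero constant because all the $a_j$ are nonzero. By the Cauchy–Schwarz inequality it suffices to bound
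$$\langle\sigma\rangle^{-5/6}\int_{\eta^2\le C|\sigma|}\eta^2\int\frac{d\sigma'\,d\eta}{\langle\sigma'\rangle^{5/6}\langle\kappa\eta^2-\sigma-\sigma'\rangle^{5/6}} .$$
The inner integral is at most $C\langle\kappa\eta^2-\sigma\rangle^{-2/3}$. Taking $\eta^2$ as the variable, we bound the whole expression by $C\langle\sigma\rangle^{-5/6+1/2+1/3}=C$. This proves (11).

Now put $b=13/24$. The Strichartz estimate $\|u\|_{L^6_{x,t}}\le C\|u\|_{0,b}$ bounds the cubic term in $L^2_{x,t}$. Both bounds extend to $s\ge0$, with the weight $\langle\xi\rangle^s$ falling on one factor at a time.

We also use the standard linear estimate [15, Lemma 2.1]. On an interval $I\ni t_0$ of length $\delta\le1$, a solution of $u_t=A^{-1}u_{xx}+F$ satisfies
$$\|u\|_{X^{s,b}(I)}\le C\|u(t_0)\|_{H^s}+C\delta^{1/24}\|F\|_{X^{s,-5/12}(I)}.\tag{12}$$
Here $X^{s,b}(I)\subset C(I;H^s)$ is the space of restrictions to $I$.

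The Duhamel map is therefore a polynomial contraction in a ball of $X^{0,b}(I)$, for $\delta$ depending only on $\|q(t_0)\|_{L^2}$. The same estimates give uniqueness. The $H^s$ estimate is linear in the $X^{s,b}$ norm, so $H^s$ regularity propagates in time steps controlled by the $L^2$ norm. This proves the following.

**Proposition 2.** *Every $L^2$ datum determines a unique maximal solution of (4) that lies in $X^{0,b}$ on compact time intervals. On such intervals the solution depends analytically on the datum. Data in $H^s$, $s\ge0$, remain in $H^s$. At a finite endpoint of the interval of existence, $\|q(t)\|_{L^2}\to\infty$.*

A regular solution lies in $C^1(I;H^\infty)$, so it coincides with the solution of Proposition 2. By (5) and approximation, $\int\mu\,dx$ is conserved for all $L^2$ solutions.

The gauge transformation also extends to these solutions; compare [16] for symmetric spaces. For a regular solution write $g=T(x,t)g(0,t)$, where $T_x=qT$ and $T(0,t)=1$. Take a smooth $\chi\ge0$ of unit integral, supported near $x=0$. If the support is small in terms of $\sup_t\|q\|_{L^2}$, then $M(t)=\int\chi T\,dx$ is close to $1$. Since $g_t=(pg)_x+(\mu-pq)g$, the matrix $\Gamma=Mg(0,t)$ satisfies
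$$\Gamma_t=\Big(\int\big(\chi(\mu-pq)-\chi_xp\big)T\,dx\Big)M^{-1}\Gamma .$$
The coefficient depends continuously on $q\in C(I;L^2)$.

Hence, when regular solutions converge in $C(I;L^2)$, their frames (with a common value at one point) and their spins converge in $C(I;H^1_{\rm loc})$. The limit is independent of the approximation and solves (7) in the sense of distributions. We call it the *finite-energy solution* of (7). Each finite-energy curve determines one such solution, with the same interval of existence as $q$.

Next we show that this interval depends only on the simple factors. An analogous principle for field equations with fermions, where the nonlinearity loses no derivatives, is due to Schmitt [17].

Every ideal $\mathfrak a\subset\mathfrak g$ is invariant under polynomials in $A$. Thus the quotient map takes solutions of (4) to solutions of the NLSE on $\mathfrak g/\mathfrak a$. Suppose that $\mathfrak a$ is abelian, and write $q=u+v$ with $u\in\mathfrak a^\perp$ and $v\in\mathfrak a$. Then $u$ represents the quotient solution, and every nonlinear term with two factors $v$ vanishes.

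Suppose that $u$ exists on a compact interval, with $X^{0,b}$ norm at most $R$. On any subinterval $I$ of length $\delta$ where $q$ exists, (12) gives
$$\|v\|_{X^{0,b}(I)}\le C\|v(t_0)\|_{L^2}+C\delta^{1/24}(R+R^2)\big(R+\|v\|_{X^{0,b}(I)}\big).$$
For $\delta$ depending only on $R$, the last term in $v$ can be absorbed. Iterating, we find that $\|v(t)\|_{L^2}$ stays bounded. So $q$ exists as long as $u$ does.

The last nonzero term of the derived series of $\operatorname{rad}\mathfrak g$ is an abelian ideal, and (4) splits on a direct sum. Induction on $\dim\mathfrak g$ therefore gives the following.

**Proposition 3.** *The interval of existence of $q$ is the intersection of the intervals of existence of its images in $\mathfrak l_1,\dots,\mathfrak l_r$.*

## 5. Global Symmetry and Global Solutions

A global transformation $S\to R^{-1}SR$, $R\in G$, changes $g$ to $gR$ and leaves $q$ unchanged. Thus supersymmetry rotations of a bosonic spin field, as in [1], yield only solutions with bosonic $q$. To reach general data we use the conserved charges $\int\mu\,dx$.

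By Proposition 3 we may take $\mathfrak g$ simple, with Killing form $(\cdot,\cdot)$. If $J=0$, then $\mathfrak m=0$ and there is nothing to solve, so let $J\ne0$. For $Y\in\mathfrak h$, invariance of the form gives
$$2(Y,\mu)=-(q,[Y,p]).\tag{13}$$
If $\mathfrak g$ is compact, this is positive definite for $Y=J$.

Let $\mathfrak g$ be noncompact. We use the standard structure theory [18]. The closure of $\exp(\mathbb RA)$ is compact, so there is a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ with $J\in\mathfrak k$. Let $\theta$ be its involution and $K$ the corresponding compact subgroup of the adjoint group.

Suppose that $\mathcal O$ *lies in a half-space*, that is, some linear functional $\ell\ne0$ is bounded below on $\mathcal O$. We derive a condition on the roots, following the classical theory of invariant cones [19, 20].

The average $\bar\ell$ of $\ell$ over $K$ is bounded below on $\mathcal O$. We claim that $\bar\ell\ne0$. Otherwise the seminorm $S\mapsto\int_K|\ell(kS)|\,dk$ would be bounded on $\mathcal O$. It vanishes only where $\ell$ does, so it dominates a positive multiple of $|\ell|$. The functionals bounded on $\mathcal O$ would then form a nonzero invariant subspace, and by simplicity $\mathcal O$ would be bounded. But for $X\in\mathfrak p$ the curve $e^{s\operatorname{ad}X}J$ is bounded only if $[X,J]=0$. Since $\mathfrak p$ generates $\mathfrak g$, this would force $J=0$.

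Write $\bar\ell=-(Z,\cdot)$. Then $Z\ne0$ commutes with $\mathfrak k$. The $\mathfrak k$-module $\mathfrak p$ is irreducible and nontrivial. Hence $Z$ lies in the centre of $\mathfrak k$, so that $\mathfrak g$ is of Hermitian type, and $\operatorname{ad}Z$ is invertible on $\mathfrak p$.

A maximal abelian subalgebra $\mathfrak t\subset\mathfrak k$ containing $J$ also contains $Z$, and is therefore a Cartan subalgebra of $\mathfrak g$. The space $\mathfrak p$ splits into orthogonal planes, one for each pair of noncompact roots $\pm\beta$. They have orthonormal bases with
$$[H,X_\beta]=\beta(H)X'_\beta,\qquad[H,X'_\beta]=-\beta(H)X_\beta,\qquad H\in\mathfrak t.$$
The element $H_\beta=[X_\beta,X'_\beta]$ lies in $\mathfrak t$ and satisfies $(H,H_\beta)=\beta(H)$. In particular $\beta(H_\beta)=-\nu^2<0$. Summing the exponential series, we get
$$\bar\ell\big(e^{s\operatorname{ad}X_\beta}J\big)=\bar\ell(J)+\beta(J)\beta(Z)\,\frac{\cosh\nu s-1}{\nu^2}.$$
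This is bounded below, so
$$\beta(J)\beta(Z)\ge0\quad\text{for all noncompact roots }\beta.\tag{14}$$

Now assume (14) for some $Z\ne0$ in the centre of $\mathfrak k$, and put $Y=J-LZ$. Let $q_{\mathfrak k}$ and $q_\beta$ be the components of $q$ in $\mathfrak k$ and in the root planes. Then (13) becomes
$$2(Y,\mu)=-(q_{\mathfrak k},q_{\mathfrak k})+\sum_{\beta(J)\ne0}\Big(L\frac{\beta(Z)}{\beta(J)}-1\Big)(q_\beta,q_\beta).\tag{15}$$
All $\beta(Z)$ are nonzero, so (15) is positive definite for large $L$. The conserved integral $\int(Y,\mu)\,dx$ then bounds the $L^2$ norm, and Proposition 2 applies. We have proved the following.

**Proposition 4.** *If $\mathfrak g$ is simple and $\mathcal O$ lies in a half-space, then all $L^2$ solutions of (4) are global.*

## 6. Classical Solutions and Collapse

Let $\mathfrak g$ be simple, and suppose that $\mathcal O$ lies in no half-space. Then $\mathfrak g$ is noncompact and $J\ne0$. We shall generate a collapsing solution of the NLSE from a regular solution of the HM.

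The tool is a dressing factor with a nilpotent residue, of the kind introduced for matrix loop groups in [21]. We express it through the curve $\gamma$ defined by
$$\gamma_x=S,\qquad\gamma_t=Q,\qquad\gamma(0,0)=0,$$
which is the curve of Sym's formula [22]. These equations are compatible by (7).

Take a restricted root $\alpha$ of maximal length, and let $H$ be its coroot. The eigenspaces of $\operatorname{ad}H$ give a grading $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$, where $\mathfrak g_{\pm2}$ are the root spaces of $\pm\alpha$. For $y\in\mathfrak g_{-2}$ one has $[\theta y,y]=-N(y)H$, where $N$ is a positive multiple of $-(\theta y,y)$ [18, Proposition 6.52]. For $y\ne0$ put
$$z(y)=-\theta y/N(y)\in\mathfrak g_2,\qquad\text{so that}\quad[z,y]=H.$$
Differentiate the last relation and apply $\operatorname{ad}z$. Since $[z,dz]=0$ and $[H,dz]=2\,dz$, the result is $dz=\frac12[z,[z,dy]]$.

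Let $y$ be the $\mathfrak g_{-2}$-component of $\gamma$. The operator $(\operatorname{ad}z)^2$ annihilates the other components. Hence, wherever $y\ne0$,
$$z_x=\tfrac12[z,[z,S]],\qquad z_t=\tfrac12[z,[z,Q]].\tag{16}$$

Apply the gauge transformation $\Phi'\to e^{-z/\lambda}\Phi'$ to (8). Because $(\operatorname{ad}z)^3=0$, Equations (16) cancel the poles at $\lambda=0$. What remains is
$$\hat U=\lambda S+[S,z],\qquad\hat V=\lambda\hat U+\lambda Q+\tfrac12[z,[z,S]]+[Q,z].$$
Now transform back by $g$, and put $\zeta=gzg^{-1}$. We obtain a compatible pair of the form (2), with
$$\tilde q=q+A\zeta,\qquad\tilde w=w+\tfrac12[A\zeta,\zeta]+[q,\zeta].\tag{17}$$
By (1), $\tilde w_{\mathfrak h}=\mu(\tilde q,\tilde q)$. Thus $\tilde q$ solves (4) wherever $y\ne0$. It remains to choose $S$ so that $y$ has no zeros for small $t<0$ and $\tilde q$ diverges at the origin.

*Choice of the initial spin.* Fix $0\ne E\in\mathfrak g_2$. The functional $f=(E,\cdot)$ depends only on the $\mathfrak g_{-2}$-component. By assumption it takes both signs on $\mathcal O$. We first show that it has a noncritical zero on $\mathcal O$.

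The critical points of $f|_{\mathcal O}$ are the zeros of the map $S\mapsto[E,S]$. At such a point, $\operatorname{ad}E$ commutes with $\operatorname{ad}S$ and preserves the tangent space $\mathfrak m_S=[S,\mathfrak g]$. The subalgebra generated by $\mathfrak m_S$ is a nonzero ideal, hence all of $\mathfrak g$, so $[E,\mathfrak m_S]\ne0$. This subspace is invariant under $\operatorname{ad}S$, which has no real eigenvalue on $\mathfrak m_S$. Its dimension is therefore at least two.

Thus the critical set is closed and is locally contained in submanifolds of codimension two. Its complement in the connected manifold $\mathcal O$ is dense and connected. So there is a point $S_*$ with $f(S_*)=0$ and $f|_{\mathfrak m_{S_*}}\ne0$.

The functionals $f$ and $f\circ P(\operatorname{ad}S_*)$ are linearly independent on $\mathfrak m_{S_*}$, again because there is no real eigenvalue. Choose $X\in\mathfrak m_{S_*}$ with
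$$f(X)=1,\qquad f(Q_*)=-1,\qquad\text{where }Q_*=P(\operatorname{ad}S_*)X.$$
Reparametrising a short arc through $S_*$, we obtain a smooth curve $S_0:\mathbb R\to\mathcal O$, constant on each of the half-lines $\pm x\ge1$, with
$$S_0(0)=S_*,\qquad S_0'(0)=X,\qquad xf(S_0(x))>0\quad(x\ne0).$$
Its field $q$ is smooth and compactly supported. Propositions 1 and 2 give a regular solution $S$ for small $|t|$.

*Behaviour at infinity.* The nonlinear terms in (4) are bounded pointwise by $C(|q_x|+|q|^2)|q|$, and $A^{-1}$ is skew. For the weight $\omega=\min(\langle x\rangle,R)$, integration by parts gives
$$\Big|\frac d{dt}\|\omega q\|_{L^2}^2\Big|\le C\big(\|\omega q\|_{L^2}+\|\omega q\|_{L^2}^2\big),$$
uniformly in $R$. Hence $\|\langle x\rangle q\|_{L^2}$ is bounded for small $|t|$, and $q$ is continuous in $t$ with values in $L^1$. It follows that $g^{\pm1}$, $S$ and all their $x$-derivatives are bounded. It also follows that $S(x,t)\to S_0(x)$ uniformly in $x$ as $t\to0$.

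*Regularity before $t=0$.* Put $F=f(\gamma)=f(y)$. Then $F(x,0)\ge0$ and $F_t(0,0)=-1$. Choose $\varepsilon>0$ such that $F_t<0$ for $|x|,|t|\le\varepsilon$. Then $F>0$ for $|x|\le\varepsilon$ and $-\varepsilon\le t<0$.

For $|x|\ge\varepsilon$, the function $\operatorname{sgn}(x)F_x=\operatorname{sgn}(x)f(S)$ has a positive lower bound at $t=0$. By uniform convergence it has one for $|t|\le t_1$, with some $0<t_1\le\varepsilon$.

Consequently $\langle x\rangle\le C|y|$ on each compact subinterval of $[-t_1,0)$. The function $z(y)$ is homogeneous of degree $-1$, and the $x$-derivatives of $y$ are bounded. So $\zeta$ and all its $x$-derivatives are $O(1/\langle x\rangle)$. Thus $\tilde q$ is a regular solution on $[-t_1,0)$.

*Collapse at $t=0$.* Let $y_*$ be the $\mathfrak g_{-2}$-component of $Q_*$. It is nonzero because $f(Q_*)=-1$. We have $y(0,t)=ty_*+O(t^2)$. With $z_*=z(y_*)$, Equation (17) gives
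$$\tilde q(0,t)=\frac1t\,g(0,0)\,[S_*,z_*]\,g(0,0)^{-1}+O(1).\tag{18}$$
Here $(z_*,Q_*)=(z_*,y_*)>0$, whereas $Q_*\in[S_*,\mathfrak g]$ is orthogonal to the centraliser of $S_*$. Therefore $[S_*,z_*]\ne0$, and $\tilde q$ collapses at $t=0$.

By Proposition 2, $\|\tilde q(t)\|_{L^2}\to\infty$ as $t\to0$. By Proposition 1, the associated spin field has no smooth continuation through $t=0$. Finally, the symmetry $q\to\epsilon q(\epsilon x,\epsilon^2t)$ makes the initial datum arbitrarily small in any $H^s$.

For general $\mathfrak g$, a collapsing datum in one simple factor can be lifted linearly to $\mathfrak m$. The lifted solution has finite lifetime by Proposition 3. We can now state the main result.

**Theorem.** *Let $\mathfrak g$ be a finite-dimensional real Lie algebra, for instance $(\Lambda\otimes\mathfrak s)_{\bar0}$ for a real Lie superalgebra $\mathfrak s$. Let $J\in\mathfrak g$ be elliptic, with images $J_j$ in the simple factors $\mathfrak l_j$. The following are equivalent.*

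1. *Every finite-energy solution of the HM (7), or equivalently every $L^2$ solution of the NLSE (4), exists for all time.*
2. *For some $s\ge0$, all data in $H^\infty$ that are sufficiently small in $H^s$ give global solutions of (4).*
3. *For each $j$, the adjoint orbit of $J_j$ lies in a half-space of $\mathfrak l_j$.*
4. *For each $j$, either $J_j=0$, or $\mathfrak l_j$ is compact, or $\mathfrak l_j$ is of Hermitian type and $J_j$ satisfies (14) for some nonzero $Z$ in the centre of $\mathfrak k$.*
5. *For each $j$, the NLSE on $\mathfrak l_j$ has a positive definite conserved charge $\int(Y,\mu)\,dx$.*

Indeed, 3 ⇒ 4 ⇒ 5 ⇒ 1 follows from Section 5 and Proposition 3, and 1 ⇒ 2 is trivial. The construction above proves 2 ⇒ 3.

Condition 4 is easy to check, as the following cases show.

* For ospu(1,1/1), the only simple factor is su(1,1), and the orbit is one sheet of a hyperboloid. Hence (6) and (9) are globally solvable for both signs of $k$ and any finite number of Grassmann generators.
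* For the superalgebra with even part $\mathrm{so}(N)\oplus\mathrm{sp}(2n,\mathbb R)$, let $\omega_1,\dots,\omega_n$ be the signed frequencies of the symplectic component of $J$. The noncompact roots are $\pm(\omega_j+\omega_l)$, $j\le l$. All solutions are global exactly when no two frequencies have opposite signs.
* For $\mathrm u(m,n/N)$, let $ia_1,\dots,ia_m$ and $ib_1,\dots,ib_n$ be the eigenvalues of $J$ on the positive and negative bosonic subspaces. All solutions are global exactly when $\min a_j\ge\max b_l$ or $\max a_j\le\min b_l$.
* In particular, Equation (9) on su(2,1), with $\Sigma$ conjugate to $\operatorname{diag}(1,-1,0)$, has collapsing solutions for the metric $\operatorname{diag}(1,1,-1)$. It has none for $\operatorname{diag}(1,-1,1)$.
* The matrix NLSE $iu_t+u_{xx}+2uD_2u^\dagger D_1u=0$, with diagonal sign matrices $D_1,D_2$, is (4) with time reversed for the metric $D_1\oplus D_2$ and $J=\frac i2\operatorname{diag}(I,-I)$. It is globally solvable exactly when at least one of $D_1,D_2$ is definite.

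In conclusion, we note two limits of the result. The theorem concerns finite energy, and does not cover the finite-density boundary conditions $|\varphi|^2\to\rho>0$ that are also considered in [1]. The collapsing data lie in $H^\infty$ and are $O(1/|x|)$ at infinity; we do not claim that they can always be chosen rapidly decreasing.
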